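\documentclass[10pt]{amsart}
\usepackage{microtype}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\e}{\mathsf e}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\Tl}{\mathcal T}
\DeclareRobustCommand{\subtitle}[1]{\\#1}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Continuous conditionals and the identities of a space\subtitle{\small with an answer to a question of Taylor}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A topological space is \emph{compatible} with a set of identities if it carries continuous operations satisfying them. Taylor proved that no algorithm recognises the finite sets of identities compatible with the real line, and asked what happens for the unit interval and for other finite polyhedra.

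We show that compatibility with the unit interval is $\Sigma^1_1$-complete. Thus it is undecidable, and not even hyperarithmetical. The same holds for every nontrivial contractible finite polyhedron, for the Euclidean spaces, for the Hilbert cube and for the Cantor space. The proof for the interval encodes tilings in topological lattices. Combined with the conditional operator of Church algebras and clone algebras, whose truth values we let range over a continuum, it yields a general criterion: if a finite polyhedron satisfies some finite theory up to homotopy but not exactly, then its compatibility problem is $\Sigma^1_1$-complete.

We give two applications. The first concerns spheres and Lie groups. The problem is $\Sigma^1_1$-complete for $S^3$ and $S^7$, and for a compact connected Lie group it is $\Sigma^1_1$-complete exactly when the group is not abelian. The second concerns the operations needed to witness compatibility. Some finite theory is compatible with the interval, but has no model on it whose operations are piecewise polynomial, or H\"older, or have a hyperarithmetical modulus of continuity.
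\end{abstract}

\maketitle

\renewcommand{\subtitle}[1]{}

\section{Introduction}\label{sec:intro}

The continuous operations on a topological space form a clone, and the identities that can be satisfied in this clone reflect the shape of the space. The circle carries a group structure, while the two-dimensional sphere does not even carry a multiplication with a unit. The unit interval $I=[0,1]$ carries lattices, MV-algebras and many semigroups, but no group. One says that a space $A$ is \emph{compatible} with a set $\Sigma$ of identities when $\Sigma$ has a model on $A$ with continuous operations. This relation has been studied above all by Taylor \cite{T77,T00,T06,T17}.

It is natural to ask whether the finite theories compatible with a given space can be described effectively. For the real line the answer is negative \cite{T06}. The proof goes through Hilbert's tenth problem and relies on the fact that the line is not compact. In his survey \cite{T17} Taylor raises the question for finite polyhedra, and for $I$ in particular. He also asks how simple the operations of a model can be taken to be, since the known examples on $I$ use only very tame functions. To the best of our knowledge, these questions have remained open for the interval.

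We approach them by encoding tilings in topological lattices. To pass from the interval to other spaces we use a conditional that also appears in the algebraic theory of clones. Bucciarelli and Salibra \cite{BS20} treat composition, substitution and definition by cases as a single operator $q_n$, governed by the identities $q_n(\e_i,x_1,\dots,x_n)=x_i$. The point that matters here is that the selectors $\e_i$ are ordinary elements of the algebra. In a topological algebra they are therefore points of the space. They can be joined by a path, and the points of this path can carry a structure of their own.

We use two kinds of conditional. First, a conditional whose truth values run along an arc is a homotopy. If the homotopy cannot be made stationary, then the identities force the set of truth values to be nontrivial. Second, a conditional testing an equality turns an implication into two identities, and on the interval such a conditional can always be chosen continuous. Implications allow us to say that a function does not vanish. Compactness, on the other hand, forces certain sequences of truth values to converge to $0$. Together, these two facts express that an event occurs infinitely often, and this is what takes us beyond ordinary undecidability.

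Write $\Comp(A)$ for the set of finite theories compatible with $A$. We prove that
\[
\Comp(I)\ \text{is $\Sigma^1_1$-complete.}
\]
This is the highest complexity allowed by the definition. More generally, $\Comp(A)$ is $\Sigma^1_1$-complete for every finite polyhedron $A$ that satisfies some finite theory up to homotopy but not exactly. The method also applies to $\mathbb R^n$, where it sharpens Taylor's theorem to an exact classification.

We close with two applications. In the first one we determine the complexity of $\Comp(A)$ for all spheres, and we single out the tori among the compact connected Lie groups. In the second one we show that no tame class of operations suffices to witness compatibility with $I$, and that the compatible theories admit no effective catalogue.

\subsection{Plan of the work}
Section \ref{sec:prelim} fixes the notation and reviews earlier work. In Section \ref{sec:cond} we introduce the two kinds of continuous conditional. Section \ref{sec:til} associates a finite theory with every tiling system and analyses its compact models. The main theorem is proved in Section \ref{sec:main}. Sections \ref{sec:spheres} and \ref{sec:tame} contain the applications, and the conclusions indicate what remains open. A technical lemma on locally compact models is proved in the Appendix.

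\section{Preliminaries}\label{sec:prelim}

We write $\mathbb N=\{0,1,2,\dots\}$. All spaces are nonempty and Hausdorff, and a space is \emph{nontrivial} if it has at least two points. A \emph{finite polyhedron} is the realisation of a finite simplicial complex. An \emph{arc} is a homeomorphic copy of $I$. We say that a space is \emph{admissible} if it is compact, or if it is connected and locally compact. A retract of a Hausdorff space is closed, so retracts of admissible spaces are admissible.

A \emph{finite theory} is a finite set of identities in a finite type. Finite theories are coded by natural numbers in any standard way.

\subsection{Church algebras and clone algebras}\label{sec:ca}
A \emph{Church algebra} \cite{MS08} has two constants $\e_1,\e_2$ and a ternary operation $q_2$ such that
\[
q_2(\e_1,x,y)=x,\qquad q_2(\e_2,x,y)=y.
\]
The \emph{clone algebras} of \cite{BS20} have constants $\e_1,\e_2,\dots$ and an operator $q_n$ of arity $n+1$ for each $n$. A \emph{pure homomorphism} is a map preserving all of these. We need two examples from that paper.
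\begin{itemize}
\item For a variety $\mathcal V$, the clone algebra $\mathbf{Cl}(\mathcal V)$ is the free algebra on $v_1,v_2,\dots$, where $\e_i=v_i$ and $q_n$ is substitution for the first $n$ variables.
\item For a clone $F$ of operations, the block algebra $F^\top$ consists of the members of $F$ padded with countably many dummy arguments. Here $\e_i$ is a projection and $q_n$ is composition in the first $n$ arguments.
\end{itemize}
The pure homomorphisms $\mathbf{Cl}(\mathcal V)\to\mathbf{Cl}(\mathcal W)$ correspond to the interpretations of $\mathcal V$ in $\mathcal W$ in the sense of \cite{GT84}.

\subsection{Compatibility}

\begin{definition}
Let $A$ be a space and $\Sigma$ be a finite theory.
\begin{enumerate}
\item $\Sigma$ is \emph{compatible} with $A$ if its symbols can be interpreted by continuous operations on $A$ so that all its identities hold.
\item $\Sigma$ is \emph{homotopy compatible} with $A$ if its symbols can be interpreted by continuous operations on $A$ so that the two sides of each identity define homotopic maps $A^n\to A$.
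\end{enumerate}
We denote by $\Comp(A)$ the set of finite theories compatible with $A$.
\end{definition}

Let $\mathcal C_A$ be the clone of all continuous operations on $A$, nullary ones included.

\begin{proposition}\label{prop:pure}
Let $\mathcal V$ be the variety axiomatised by $\Sigma$. Then $\Sigma\in\Comp(A)$ if and only if there is a pure homomorphism $\mathbf{Cl}(\mathcal V)\to\mathcal C_A^\top$.
\end{proposition}

\begin{proof}
Given a model on $A$, send each term to its term operation. Conversely, let $\sigma$ be a $k$-ary symbol. A pure homomorphism does not raise the dimension of an element \cite{BS20}, so it sends $\sigma(v_1,\dots,v_k)$ to a padded $k$-ary operation $\sigma^A$. Since $\sigma(t_1,\dots,t_k)=q_k(\sigma(v_1,\dots,v_k),t_1,\dots,t_k)$, it sends every term to the corresponding term operation. Hence the operations $\sigma^A$ satisfy $\Sigma$.
\end{proof}

\subsection{Analytical sets and tilings}\label{sec:harel}
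A subset of $\mathbb N$ is $\Sigma^1_1$ if it is defined by an arithmetical formula preceded by an existential function quantifier. It is $\Pi^1_1$ if its complement is $\Sigma^1_1$, and \emph{hyperarithmetical} if it is both. Hardness and completeness refer to many-one reductions. A $\Sigma^1_1$-hard set is not $\Pi^1_1$. We refer to \cite{Mos} for these notions.

\begin{lemma}\label{lem:upper}
If $A$ is a finite polyhedron, a Euclidean space, the Hilbert cube or the Cantor space, then $\Comp(A)$ is $\Sigma^1_1$. For finite polyhedra this holds uniformly in the complex.
\end{lemma}

\begin{proof}
Each of these spaces has a complete metric whose closed bounded sets are compact, and a dense sequence with computable mutual distances. A continuous operation is determined by its values on tuples from that sequence, and these values can be coded by a function $\mathbb N\to\mathbb N$. A table of values comes from a continuous operation if and only if it is uniformly continuous on bounded sets. An identity holds if and only if it holds on tuples from the dense sequence. Both conditions are arithmetical in the codes.
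\end{proof}

A \emph{tiling system} is a tuple $\Tl=(T,H,V,t_0)$, where $T$ is a finite set, $H,V\subseteq T^2$ and $t_0\in T$. A \emph{tiling} is a map $\tau:\mathbb N^2\to T$ such that, for all $i,j$,
\[
(\tau(i,j),\tau(i+1,j))\in H,\qquad(\tau(i,j),\tau(i,j+1))\in V.
\]
It is \emph{recurrent} if $\tau(0,j)=t_0$ for infinitely many $j$.

\begin{theorem}\label{thm:harel}\cite{Har86}
The set of tiling systems that have a recurrent tiling is $\Sigma^1_1$-complete.
\end{theorem}

\subsection{The compatibility problem}\label{sec:problem}
A theory is \emph{undemanding} if it has a model on a two-element set in which every operation is a projection or a constant. This property is decidable, and such a theory is compatible with every space. Taylor \cite{T00} proved that many spaces are compatible with undemanding theories only. Among them are the spheres $S^n$ with $n\geq 2$ and $n\neq 3,7$. For these spaces $\Comp(A)$ is recursive. In the same paper he showed that a theory is compatible with the circle if and only if it can be satisfied by linear forms with integer coefficients.

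The undecidability of $\Comp(\mathbb R)$, proved in \cite{T06}, is the closest earlier result. The questions about finite polyhedra, with a large collection of examples, are in \cite{T17}. The interval is the basic case. It is contractible, so homotopy invariants say nothing about it, and it is compact, so it contains no closed discrete copy of the integers.

\section{Continuous conditionals}\label{sec:cond}

In this section we present two constructions on finite theories. Each of them adjoins operations that behave as conditionals. The first one removes implications from a set of axioms. The second one installs a given theory on the truth values of a conditional.

\subsection{Conditionals for implications}
Besides $I$, we shall use the compact chain
\[
K=\{0\}\cup\{2^{-i}:i\in\mathbb N\}.
\]
If $L$ is $I$ or $K$, then every continuous map from a closed subset of $L^n$ into $L$ extends to $L^n$. For $I$ this is Tietze's theorem. For $K$ it holds because every nonempty closed subset of a compact metrisable zero-dimensional space is a retract. We call this the \emph{extension property}.

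\begin{definition}\label{def:cond}
Let $\kappa$ be the implication
\[
u(\mathbf x)=v(\mathbf x)\ \Longrightarrow\ a(\mathbf x)=b(\mathbf x),
\]
where $u,v,a,b$ are terms in $\mathbf x=x_1,\dots,x_n$. A \emph{conditional for $\kappa$} is an operation $q_\kappa$ of arity $n+2$ satisfying the identities
\[
q_\kappa(\mathbf x,u(\mathbf x),v(\mathbf x))=a(\mathbf x),\qquad q_\kappa(\mathbf x,y,y)=b(\mathbf x).
\]
\end{definition}

The use of a switching operation to express implications by identities is familiar from discriminator varieties; see McKenzie \cite{McK75}. The discriminator is not continuous on $I$. The identities above prescribe $q_\kappa$ only on a closed set, and this is what makes a continuous choice possible.

\begin{lemma}\label{lem:cond}
\begin{itemize}
\item[(i)] An algebra that has a conditional for $\kappa$ satisfies $\kappa$.
\item[(ii)] A topological algebra on $I$ or on $K$ that satisfies $\kappa$ has a continuous conditional for $\kappa$.
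\end{itemize}
\end{lemma}

\begin{proof}
(i) If $u(\mathbf x)=v(\mathbf x)$, then $a(\mathbf x)=q_\kappa(\mathbf x,u(\mathbf x),u(\mathbf x))=b(\mathbf x)$.

(ii) Let $L$ be the underlying space. The sets
\[
X=\{(\mathbf x,u(\mathbf x),v(\mathbf x)):\mathbf x\in L^n\},\qquad Y=\{(\mathbf x,y,y):\mathbf x\in L^n,\ y\in L\}
\]
are closed in $L^{n+2}$. Define $q_\kappa$ as $a(\mathbf x)$ on $X$ and as $b(\mathbf x)$ on $Y$. By $\kappa$ the two definitions agree on $X\cap Y$. Hence $q_\kappa$ is continuous on $X\cup Y$, and the extension property applies.
\end{proof}

\subsection{Conditionals for homotopies}

\begin{definition}\label{def:rel}
Let $\Sigma$ and $\Theta$ be finite theories of disjoint types, and suppose that the type of $\Sigma$ contains constants $0$ and $1$. The theory $\Sigma[\Theta]$ has the symbols of $\Sigma$ and $\Theta$, a unary symbol $r$, and an $(n+1)$-ary symbol $q_\theta$ for each identity $\theta\in\Theta$ in $n$ variables. Its identities are:
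\begin{enumerate}
\item[(R1)] $r(r(x))=r(x)$, and $r(f(\mathbf x))=f(\mathbf x)$ for every symbol $f$ of $\Sigma$;
\item[(R2)] the identities of $\Sigma$, with each variable $x$ replaced by $r(x)$;
\item[(R3)] $q_\theta(1,\mathbf x)=u(\mathbf x)$ and $q_\theta(0,\mathbf x)=v(\mathbf x)$, for each identity $\theta$ of $\Theta$ of the form $u(\mathbf x)=v(\mathbf x)$.
\end{enumerate}
\end{definition}

\begin{example}\label{exa:church}
If $\Theta=\{x=y\}$, then (R3) reads $q(1,x,y)=x$ and $q(0,x,y)=y$. A model of $\Sigma[\Theta]$ is thus a Church algebra whose two truth values lie in a retract satisfying $\Sigma$.
\end{example}

\begin{lemma}\label{lem:rel}
Let $A$ be a space.
\begin{itemize}
\item[(i)] Assume that $A$ is locally compact and contains an arc, and that $\Theta$ is homotopy compatible with $A$. If $\Sigma$ has a topological model on $I$ in which the constants $0,1$ denote the numbers $0,1$, then $\Sigma[\Theta]$ is compatible with $A$.
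\item[(ii)] If $\Sigma[\Theta]$ is compatible with $A$, then $\Theta$ is compatible with $A$ or $\Sigma$ is compatible with a nontrivial retract of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\iota:I\to A$ be an embedding. Tietze's theorem, applied in a compactification of $A$, gives a continuous $\pi:A\to I$ with $\pi\iota=\mathrm{id}$. Put $r=\iota\pi$ and
\[
f^A(x_1,\dots,x_k)=\iota f^I(\pi x_1,\dots,\pi x_k)
\]
for each symbol $f$ of $\Sigma$. Then (R1) holds, and $\iota$ is an isomorphism from the model on $I$ onto $r(A)$, whence (R2). Interpret the symbols of $\Theta$ by operations witnessing homotopy compatibility. For an identity $\theta:u=v$ choose a homotopy $h:I\times A^n\to A$ from $v$ to $u$, and put $q_\theta(t,\mathbf x)=h(\pi t,\mathbf x)$. This gives (R3).

(ii) By (R1) and (R2), the retract $r(A)$ is closed under the operations of $\Sigma$ and satisfies $\Sigma$. If it is trivial, then $0=1$ in $A$, and (R3) shows that every identity of $\Theta$ holds.
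\end{proof}

\section{Tiling lattices}\label{sec:til}

We now describe the structure to be placed on the truth values. It is a distributive lattice with a unary operation $s$, and the elements $1,s(1),s^2(1),\dots$ play the role of the natural numbers. The element $c_t(s^i(1),s^j(1))$ is to be read as the truth value of ``tile $t$ is at position $(i,j)$''. A further operation $g$ measures the truth of ``$t_0$ occurs here or higher in the first column''.

\begin{definition}\label{def:til}
Let $\Tl=(T,H,V,t_0)$ be a tiling system. A \emph{$\Tl$-lattice} is an algebra $(L,\land,\lor,0,1,\rho,s,g,c_t)_{t\in T}$, with $\rho$ ternary, $s,g$ unary and each $c_t$ binary, that satisfies the following conditions. We write $c(x,y)$ for $\bigvee_{t\in T}c_t(x,y)$.
\begin{enumerate}
\item[(T0)] $(L,\land,\lor,0,1)$ is a bounded distributive lattice, and $\rho(x\land y,x\lor y,y)=x$;
\item[(T1)] $s(x)\leq x$;\quad $s(x)=x\Rightarrow x=0$;
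\item[(T2)] $c_t(x,y)\land c_u(s(x),y)=0$ whenever $(t,u)\notin H$;\\
$c_t(x,y)\land c_u(x,s(y))=0$ whenever $(t,u)\notin V$;
\item[(T3)] $z\land c(1,1)=0\Rightarrow z=0$;\\
$z\land c(s(x),y)=0\Rightarrow z\land c(x,y)=0$;\\
$z\land c(x,s(y))=0\Rightarrow z\land c(x,y)=0$;
\item[(T4)] $g(0)=0$;\quad $g(y)\leq c_{t_0}(1,y)\lor g(s(y))$;
\item[(T5)] $z\land g(y)=0\Rightarrow z\land c(1,y)=0$.
\end{enumerate}
We denote by $\Sigma_\Tl$ the finite theory obtained by writing the inequalities as identities and replacing each of the five implications by the two identities of a new conditional, as in Definition \ref{def:cond}.
\end{definition}

The theory $\Sigma_\Tl$ is computable from $\Tl$. The operation $\rho$ is needed only for spaces that are not compact.

\subsection{From tilings to models}

\begin{lemma}\label{lem:model}
If $\Tl$ has a recurrent tiling, then $\Sigma_\Tl$ has topological models on $I$ and on $K$ in which $\land,\lor,0,1$ have their usual meaning.
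\end{lemma}

\begin{proof}
Let $L$ be $I$ or $K$, and let $\tau$ be a recurrent tiling. By Lemma \ref{lem:cond}(ii) it is enough to make $L$ into a topological $\Tl$-lattice.

The map $(x,y)\mapsto(x\land y,x\lor y,y)$ is continuous and injective on the compact space $L^2$. It is therefore a homeomorphism onto a closed subset of $L^3$, and the extension property provides $\rho$. Put $s(x)=x/2$. Then (T0) and (T1) hold.

The open sets
\[
U_i=\{x\in L:\ 3/4<2^ix<3/2\}\qquad(i\in\mathbb N)
\]
are pairwise disjoint and omit $0$. Moreover $1\in U_0$ and $s(U_i)\subseteq U_{i+1}$. Let $W_t$ be the union of the sets $U_i\times U_j$ with $\tau(i,j)=t$. We choose a continuous $c_t:L^2\to L$ such that
\begin{equation}\label{eq:ct}
c_t(x,y)>0\iff(x,y)\in W_t,\qquad c_t(x,y)\leq y.
\end{equation}
For $L=I$, take the distance from $I^2\setminus W_t$ in the maximum metric. For $L=K$, take $x\land y$ on $W_t$ and $0$ elsewhere; this is continuous because all points of $K^2$ off the axes are isolated.

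In a chain, $z\land d=0$ means that $z=0$ or $d=0$. If $c_t(x,y)>0$, then $(x,y)\in U_i\times U_j$ for some $i,j$ with $\tau(i,j)=t$. Hence $(s(x),y)\in U_{i+1}\times U_j$ and $(x,s(y))\in U_i\times U_{j+1}$. Since $\tau$ is a tiling and $(1,1)\in U_0\times U_0$, this proves (T2) and (T3).

Finally, put
\[
g(y)=\sup_{k\in\mathbb N}\,c_{t_0}(1,s^k(y)).
\]
By (\ref{eq:ct}) the $k$-th term is at most $2^{-k}$. Thus $g$ is a uniform limit of finite maxima, and it is a continuous map into $L$. Condition (T4) is immediate. If $c(1,y)>0$, then $y\in U_j$ for some $j$. By recurrence, $\tau(0,j+k)=t_0$ for some $k$, and then $g(y)\geq c_{t_0}(1,s^k(y))>0$. This proves (T5).
\end{proof}

\subsection{From compact models to tilings}
Throughout this subsection $L$ is a compact topological $\Tl$-lattice, and $a_i=s^i(1)$. We do not assume that $L$ is a chain, nor that it is connected. The order of $L$ is a closed relation, because $\land$ is continuous and $L$ is Hausdorff.

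\begin{lemma}\label{lem:conv}
The sequence $(a_i)$ converges to $0$.
\end{lemma}

\begin{proof}
By (T1) the sequence is decreasing. Let $a$ be a cluster point. Since the order is closed, $a$ is below every $a_i$ and above every lower bound of the sequence. So $a$ is the infimum of the sequence, and it is the only cluster point. By compactness $a_i\to a$. Then $s(a)=\lim a_{i+1}=a$, and $a=0$ by (T1).
\end{proof}

\begin{lemma}\label{lem:dense}
Let $z\in L$ be nonzero and $i,j\in\mathbb N$.
\begin{itemize}
\item[(i)] There is $t\in T$ such that $z\land c_t(a_i,a_j)\neq0$.
\item[(ii)] There is $k\geq j$ such that $z\land c_{t_0}(a_0,a_k)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (T3) and induction on $i+j$, we have $z\land c(a_i,a_j)\neq0$. Now apply distributivity.

(ii) Suppose that $z\land c_{t_0}(1,a_k)=0$ for all $k\geq j$. By (T4) and distributivity,
\[
z\land g(a_k)\leq z\land g(a_{k+1})\qquad(k\geq j).
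\]
Hence $z\land g(a_j)\leq g(a_k)$ for all $k\geq j$. By Lemma \ref{lem:conv} and (T4), $g(a_k)\to g(0)=0$. The order being closed, $z\land g(a_j)=0$. Then (T5) gives $z\land c(a_0,a_j)=0$, which contradicts (i).
\end{proof}

A tiling is now extracted as in the lemma of Rasiowa and Sikorski \cite{RS50}.

\begin{lemma}\label{lem:tiling}
If $L$ is nontrivial, then $\Tl$ has a recurrent tiling.
\end{lemma}

\begin{proof}
Lemma \ref{lem:dense} describes countably many tasks, one of kind (i) for each pair $(i,j)$ and one of kind (ii) for each $j$. Enumerate them. Start with $z_0=1$, and let $z_{n+1}$ be the nonzero meet obtained by performing the $n$-th task on $z_n$. This gives a decreasing sequence of nonzero elements. Put
\[
S(i,j)=\{t\in T:\ z_n\leq c_t(a_i,a_j)\text{ for some }n\}.
\]
Every $S(i,j)$ is nonempty, and $t_0\in S(0,k)$ for infinitely many $k$. Choose $\tau(i,j)\in S(i,j)$, taking $t_0$ whenever it is available.

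If $t\in S(i,j)$ and $u\in S(i+1,j)$, then some $z_n$ lies below $c_t(a_i,a_j)\land c_u(s(a_i),a_j)$. This meet is therefore nonzero, and $(t,u)\in H$ by (T2). The vertical condition follows in the same way. Thus $\tau$ is a recurrent tiling.
\end{proof}

The next lemma extends these conclusions to all admissible spaces. Its proof is given in the Appendix.

\begin{lemma}\label{lem:lc}
A connected, locally compact topological algebra satisfying \emph{(T0)} is compact.
\end{lemma}

\section{The main theorem}\label{sec:main}

The argument has two steps. We first show that $\Sigma_\Tl$ has a nontrivial admissible model exactly when $\Tl$ has a recurrent tiling. This already settles the case of the interval. We then use the conditionals of Definition \ref{def:rel} to carry the result over to spaces that need not support a lattice structure.

\begin{theorem}\label{thm:equiv}
For a tiling system $\Tl$ the following conditions are equivalent:
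\begin{enumerate}
\item $\Tl$ has a recurrent tiling;
\item $\Sigma_\Tl$ is compatible with $I$;
\item $\Sigma_\Tl$ is compatible with the Cantor space;
\item $\Sigma_\Tl$ is compatible with some nontrivial admissible space.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2), (3). By Lemma \ref{lem:model}, $\Sigma_\Tl$ is compatible with $I$ and with $K$. It is then compatible with $K^{\mathbb N}$. This space is compact, metrisable, zero-dimensional and without isolated points, so it is a Cantor space.

Each of (2) and (3) clearly implies (4).

(4) $\Rightarrow$ (1). By Lemma \ref{lem:cond}(i) a model of $\Sigma_\Tl$ is a $\Tl$-lattice. It is compact by Lemma \ref{lem:lc}, and Lemma \ref{lem:tiling} applies.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be an admissible space containing an arc. If some finite theory is homotopy compatible with $A$ but not compatible with $A$, then $\Comp(A)$ is $\Sigma^1_1$-hard. If moreover $A$ is a finite polyhedron, then $\Comp(A)$ is $\Sigma^1_1$-complete.
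\end{theorem}

\begin{proof}
Fix such a theory $\Theta$, in symbols different from those of the theories $\Sigma_\Tl$. We claim that
\[
\Tl\text{ has a recurrent tiling}\iff\Sigma_\Tl[\Theta]\in\Comp(A).
\]
The implication from left to right follows from Lemmas \ref{lem:model} and \ref{lem:rel}(i). Conversely, let $\Sigma_\Tl[\Theta]\in\Comp(A)$. Since $\Theta\notin\Comp(A)$, Lemma \ref{lem:rel}(ii) shows that $\Sigma_\Tl$ is compatible with a nontrivial retract of $A$. This retract is admissible, so $\Tl$ has a recurrent tiling by Theorem \ref{thm:equiv}.

The map $\Tl\mapsto\Sigma_\Tl[\Theta]$ is computable. The conclusion follows from Theorem \ref{thm:harel} and Lemma \ref{lem:upper}.
\end{proof}

For a finite polyhedron the hypothesis on arcs is automatic. Indeed, a polyhedron without arcs is discrete, and then homotopic maps into it are equal.

The following corollary answers Taylor's question for the interval.

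\begin{corollary}\label{cor:main}
The following sets are $\Sigma^1_1$-complete:
\begin{itemize}
\item[(i)] $\Comp(A)$, for every nontrivial contractible finite polyhedron $A$, and in particular $\Comp(I)$;
\item[(ii)] $\Comp(A)$, where $A$ is $\mathbb R^n$ $(n\geq1)$, the Hilbert cube or the Cantor space;
\item[(iii)] the set of finite theories compatible with at least one nontrivial finite polyhedron.
\end{itemize}
\end{corollary}

\begin{proof}
The upper bounds are given by Lemma \ref{lem:upper}. For a nontrivial contractible space, apply Theorem \ref{thm:main} with the theory $\{x=y\}$ of Example \ref{exa:church}. For the Cantor space and for (iii), apply Theorems \ref{thm:harel} and \ref{thm:equiv}.
\end{proof}

\section{Spheres, Lie groups and H-spaces}\label{sec:spheres}

In this section we apply Theorem \ref{thm:main} to spaces that are not contractible. In each case the task is to find identities that hold up to homotopy but cannot hold exactly. We also show that the hypothesis of the theorem cannot be dropped.

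An \emph{H-space} is a space with a continuous multiplication that has a two-sided unit. A \emph{loop} is an algebra $(\cdot,\backslash,/,1)$ in which $1$ is a two-sided unit and
\begin{equation}\label{eq:loop}
x\cdot(x\backslash y)=y,\quad x\backslash(x\cdot y)=y,\quad(x/y)\cdot y=x,\quad(x\cdot y)/y=x.
\end{equation}
We write $[X,A]$ for the set of based homotopy classes of maps. We use the following classical results.
\begin{itemize}
\item[(H1)] If $A$ is a connected CW complex which is an H-space and $X$ is a CW complex, then $[X,A]$ is a loop \cite{Jam60}.
\item[(H2)] If $G$ is a connected topological group and $X$ is a finite connected complex, then the group $[X,G]$ is nilpotent \cite{Whi54}.
\item[(H3)] A compact topological group which is a manifold is a Lie group \cite{MZ}.
\item[(H4)] For odd $n$ the group $\pi_{2n}(S^n)$ is finite \cite{Ser51}.
\item[(H5)] A finite connected complex with a homotopy commutative H-space multiplication is contractible or homotopy equivalent to a torus \cite{Hub69}.
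\end{itemize}

\begin{proposition}\label{prop:hspace}
Let $A$ be a connected finite polyhedron which is an H-space but not a closed manifold. Then $\Comp(A)$ is $\Sigma^1_1$-complete.
\end{proposition}

\begin{proof}
Let $\Theta$ consist of the identities (\ref{eq:loop}). By (H1) the equations $x\cdot d=y$ and $d\cdot y=x$ have unique solutions $d$ in $[A\times A,A]$, where $x,y$ are the projections. Representatives of these solutions satisfy the first and third identities up to homotopy. The other two follow by cancellation in $[A\times A,A]$.

In an exact model, the left translations are homeomorphisms, and some left translation takes any given point to any other. An interior point of a maximal simplex has a Euclidean neighbourhood, so every point would have one. Hence $\Theta\notin\Comp(A)$, and Theorem \ref{thm:main} applies.
\end{proof}

The next proposition is the argument of Taylor \cite{T00} for the circle, carried out for all tori, together with a direct consequence of Matiyasevich's theorem.

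\begin{proposition}\label{prop:tori}
For a torus $A=(S^1)^n$ the set $\Comp(A)$ is recursively enumerable. The set $\Comp(S^1)$ is $\Sigma^0_1$-complete.
\end{proposition}

\begin{proof}
A continuous map $A^k\to A$ induces a homomorphism $(\mathbb Z^n)^k\to\mathbb Z^n$ on first homology, and this assignment respects projections and composition. Conversely, integer matrices act on $A$. Hence $\Sigma\in\Comp(A)$ if and only if $\Sigma$ has a model on $\mathbb Z^n$ whose operations are group homomorphisms. This condition is recursively enumerable.

By \cite{Mat70} it is $\Sigma^0_1$-complete to decide whether a system of equations of the forms $n_i=1$, $n_i+n_j=n_k$ and $n_in_j=n_k$ is solvable in $\mathbb Z$. Take the identities $x+0=x=0+x$, and translate the equations into
\[
f_i(x)=x,\qquad f_i(x)+f_j(x)=f_k(x),\qquad f_i(f_j(x))=f_k(x).
\]
In a model on $\mathbb Z$ by homomorphisms, $+$ must be addition and $f_i$ is multiplication by some integer $n_i$. So the resulting theory is compatible with $S^1$ exactly when the system is solvable.
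\end{proof}

\begin{theorem}\label{thm:lie}
Let $G$ be a compact connected Lie group. If $G$ is abelian, then $\Comp(G)$ is recursively enumerable. Otherwise $\Comp(G)$ is $\Sigma^1_1$-complete.
\end{theorem}

\begin{proof}
If $G$ is abelian, it is a torus and Proposition \ref{prop:tori} applies. Let $G$ be nonabelian. Being a compact smooth manifold, it is a finite polyhedron. Put $w_0(x,y)=x$ and $w_{k+1}=w_k^{-1}y^{-1}w_ky$. By (H2) there is $k$ such that $w_k:G\times G\to G$ is null-homotopic. Let $\Theta$ consist of the group axioms and the identity $w_k(x,y)=1$. Then $\Theta$ is homotopy compatible with $G$.

Suppose that $G'$ is an exact model of $\Theta$ on the same space. By (H3) it is a compact connected Lie group. Differentiating $w_k(x,y)=1$ with respect to $x$ at the unit gives
\[
(\mathrm{Ad}(y^{-1})-\mathrm{id})^k=0.
\]
By compactness $\mathrm{Ad}(y^{-1})$ is semisimple, so it is the identity for every $y$. Thus $G'$ is a torus. But the universal cover of $G$ has a nontrivial compact semisimple factor and is not contractible, so $G$ is not homeomorphic to a torus. Hence $\Theta\notin\Comp(G)$, and Theorem \ref{thm:main} applies.
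\end{proof}

\begin{theorem}\label{thm:spheres}
Let $n\geq1$. The set $\Comp(S^n)$ is
\begin{itemize}
\item[(i)] recursive if $n\neq1,3,7$;
\item[(ii)] $\Sigma^0_1$-complete if $n=1$;
\item[(iii)] $\Sigma^1_1$-complete if $n=3$ or $n=7$.
\end{itemize}
\end{theorem}

\begin{proof}
Item (i) is Taylor's theorem recalled in Section \ref{sec:problem}, and (ii) is part of Proposition \ref{prop:tori}.

(iii) Let $N$ be the order of $\pi_{2n}(S^n)$, which is finite by (H4). Consider the loop terms
\[
d(x,y)=(x\cdot y)/(y\cdot x),\qquad p(x)=x\cdot(x\cdot(\cdots x))\quad\text{with $N$ factors}.
\]
In any topological loop, $p$ induces multiplication by $N$ on the homotopy groups based at $1$. Let $\Theta$ consist of the loop axioms and the identity $p(d(x,y))=1$.

The unit quaternions and the unit octonions are topological loops. In them $d(x,1)=d(1,y)=1$, so $d$ factors through $S^n\wedge S^n=S^{2n}$. Hence $p\circ d$ is null-homotopic, and $\Theta$ is homotopy compatible with $S^n$.

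Suppose that $\Theta$ has an exact model on $S^n$. There $p$ has degree $N$, so it is not constant. Since $p\circ d$ is constant, $d$ is not surjective, and it is therefore homotopic to the constant $1$. From $x\cdot y=d(x,y)\cdot(y\cdot x)$ it follows that the multiplication is homotopy commutative, contrary to (H5). Theorem \ref{thm:main} now applies.
\end{proof}

\section{The operations needed on the interval}\label{sec:tame}

Two approaches to a description of $\Comp(I)$ suggest themselves. One may look for a simple class of operations that always suffices. Or one may look for an explicit theory in which exactly the compatible theories can be interpreted. In this section we rule out both.

A function $\mu:\mathbb N\to\mathbb N$ is a \emph{modulus} for an operation $f$ on $I$ if
\[
\|\mathbf x-\mathbf y\|_\infty<2^{-\mu(n)}\ \Longrightarrow\ |f(\mathbf x)-f(\mathbf y)|\leq2^{-n}
\]
for all $n,\mathbf x,\mathbf y$.

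\begin{theorem}\label{thm:tame}
There is a finite theory which is compatible with $I$, but has no model on $I$ whose operations have a common hyperarithmetical modulus.
\end{theorem}

\begin{proof}
Let $P(\Sigma,\mu)$ say that $\Sigma$ has a model on $I$ all of whose operations have modulus $\mu$. We first observe that $P$ is arithmetical. Identify a family of operations with its table of values at dyadic points. This table is a point of the Hilbert cube.

A failure of the modulus condition in a table is witnessed by finitely many entries, known to finite precision. If a table satisfies the modulus condition, then the value of any term at dyadic arguments can be computed from the table and $\mu$ to any precision. So a failure of an identity is witnessed in the same way. Consequently, from $\Sigma$ and $\mu$ one can enumerate rational open boxes of the Hilbert cube whose union is the set of tables that do not describe such a model. By compactness, $P(\Sigma,\mu)$ fails if and only if finitely many of these boxes cover the cube. Hence $P$ is $\Pi^0_1$.

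By Kleene's theorem on restricted quantification \cite[4D.3]{Mos}, the class $\Pi^1_1$ is closed under existential quantification over hyperarithmetical functions. Thus
\[
\{\Sigma:\ P(\Sigma,\mu)\text{ for some hyperarithmetical }\mu\}
\]
is a $\Pi^1_1$ subset of $\Comp(I)$. By Corollary \ref{cor:main} it is a proper subset.
\end{proof}

Finitely many H\"older operations have a common linear modulus. Continuously differentiable operations are Lipschitz, and so are the continuous operations that are polynomial on each simplex of a finite triangulation. This gives the following consequence.

\begin{corollary}\label{cor:tame}
Some finite theory compatible with $I$ has no model on $I$ with H\"older operations. In particular, it has none whose operations are piecewise linear, piecewise multilinear, piecewise polynomial or continuously differentiable.
\end{corollary}

We finish with the statement on interpretations. By Proposition \ref{prop:pure}, it says that no clone algebra $\mathbf{Cl}(\mathcal W)$ with a hyperarithmetical presentation can replace $\mathcal C_I^\top$ as a target for finite theories.

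\begin{corollary}\label{cor:catalogue}
Let $A$ be any space for which $\Comp(A)$ is $\Sigma^1_1$-hard, for instance $A=I$.
\begin{itemize}
\item[(i)] There is no variety $\mathcal W$ with a hyperarithmetical axiomatisation such that $\Comp(A)$ is the set of finite theories interpretable in $\mathcal W$.
\item[(ii)] There is no hyperarithmetical set $X\subseteq\Comp(A)$ such that every member of $\Comp(A)$ is interpretable in a member of $X$.
\end{itemize}
\end{corollary}

\begin{proof}
An interpretation of a finite theory is given by finitely many terms and finitely many equational derivations. Moreover, a theory interpretable in a member of $\Comp(A)$ belongs to $\Comp(A)$. In either case, therefore, $\Comp(A)$ would be recursively enumerable relative to a hyperarithmetical set, and hence hyperarithmetical.
\end{proof}

\section*{Conclusions}

The results of this paper can be summarised as follows.
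\begin{itemize}
\item Corollary \ref{cor:main} determines the exact complexity of compatibility with the interval, with every nontrivial contractible finite polyhedron and with the Euclidean spaces.
\item Theorem \ref{thm:main} shows that a single theory separating homotopy compatibility from exact compatibility suffices for $\Sigma^1_1$-completeness. Theorems \ref{thm:lie} and \ref{thm:spheres} apply this to Lie groups and spheres.
\item Theorem \ref{thm:tame} and Corollary \ref{cor:catalogue} exclude the natural forms of an effective classification of the theories compatible with the interval.
\end{itemize}

We have not determined the complexity of $\Comp(A)$ for every finite polyhedron. Among connected polyhedra that are H-spaces, Proposition \ref{prop:hspace} leaves only the closed manifolds, and of these we have treated the compact Lie groups and $S^7$. We do not know whether the tori are the only ones with a recursively enumerable compatibility problem. It would also be interesting to know whether some finite polyhedron has a compatibility problem that is neither recursively enumerable nor $\Sigma^1_1$-complete.

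\section*{Appendix}

In this Appendix we prove Lemma \ref{lem:lc}. The first step is a connectedness argument of a kind that is classical in the theory of topological lattices. The operation $\rho$ shortens the second step.

\begin{proof}[Proof of Lemma \ref{lem:lc}]
Let $L$ be a connected, locally compact topological algebra satisfying (T0). Its order intervals are closed. Fix $a\in L$ and a compact neighbourhood $U$ of $a$, and put
\[
m(v,w)=(w\lor(a\land v))\land(a\lor v).
\]
We have $m(a,w)=a$ for all $w$, and the boundary $\partial U$ is compact. Hence there is a neighbourhood $N$ of $a$ such that $m(v,w)$ lies in the interior of $U$ for all $v\in N$ and $w\in\partial U$.

Let $v\in N$, and write $l=a\land v$ and $u=a\lor v$. The map $m(v,-)$ is a retraction of $L$ onto the interval $[l,u]$. So this interval is connected, and by the choice of $N$ it does not meet $\partial U$. As it contains $a$, it is contained in $U$. Therefore $[l,u]$ is compact.

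If $x\leq u$, then $x\land l\in[0,l]$ and $x\lor l\in[l,u]$. By (T0),
\[
[0,u]\subseteq\rho\big([0,l]\times[l,u]\times\{l\}\big).
\]
Thus $[0,u]$ is compact whenever $[0,l]$ is. Each of $[0,a]$ and $[0,v]$ contains $[0,l]$ and is contained in $[0,u]$. It follows that $[0,a]$ is compact if and only if $[0,v]$ is compact.

We have shown that the set of all $a$ for which $[0,a]$ is compact is both open and closed. It contains $0$, so by connectedness it contains $1$. Hence $L=[0,1]$, as an order interval, is compact.
\end{proof}

\end{document}
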